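\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\plane}{\mathcal{A}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\fourth}[3]{\langle #1,#2,#3\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Little Pappus implies little Desargues]{Little Pappus implies little Desargues\\ in finite affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~M.~Gleason (1956) and H.~L\"uneburg (1960) showed that a finite projective plane is Desarguesian if the Fano condition, respectively the little Pappus theorem, holds for every choice of the line at infinity. We determine what happens when it holds for a single line: a finite affine plane satisfies the little Pappus theorem if and only if it is a translation plane. This settles, for finite planes, the question of whether the little Pappus theorem implies the little Desargues theorem. We also show that an infinite counterexample either has no nontrivial translation, or has parallel diagonals in all of its parallelograms.
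\end{abstract}

\maketitle

\section{Introduction}

Hessenberg \cite{Hessenberg} discovered in 1905 that the theorem of Desargues is a consequence of the theorem of Pappus. In an affine plane, each of these two theorems has a `little' version, in which the lines that carry the configuration are parallel. The little Desargues theorem holds precisely in the translation planes, and it implies the little Pappus theorem. It is an old question in the foundations of geometry whether Hessenberg's theorem has a little version too: \emph{does the little Pappus theorem imply the little Desargues theorem?} (For background on these closure conditions, see \cite{KoecherKrieg} and \cite{Pickert}.)

The conditions that concern us are listed below. In the first four, the named points are allowed to coincide. For (D), (P) and (P$^*$) this makes no difference, as their degenerate cases hold in every affine plane.

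\begin{enumerate}
\item[(D)] (Little Desargues) \textit{Let $\ell_1,\ell_2,\ell_3$ be distinct parallel lines, and let $A_i,B_i$ lie on $\ell_i$. If $A_1A_2\parallel B_1B_2$ and $A_2A_3\parallel B_2B_3$, then $A_1A_3\parallel B_1B_3$.}
\item[(P)] (Little Pappus) \textit{Let $\ell,m$ be distinct parallel lines, with $A,C,E$ on $\ell$ and $B,D,F$ on $m$. If $AB\parallel DE$ and $BC\parallel EF$, then $CD\parallel FA$.}
\item[(P$^*$)] (Dual little Pappus, or Thomsen) \textit{Let $a,b,c$ be distinct directions. Suppose that each of $\{A,B\}$, $\{C,D\}$, $\{E,F\}$ lies on a line of direction $b$, and each of $\{B,C\}$, $\{D,E\}$, $\{F,A\}$ lies on a line of direction $c$. If each of $\{A,D\}$, $\{B,E\}$ lies on a line of direction $a$, then so does $\{C,F\}$.}
\item[(S)] (Little scissors, or dual little Reidemeister) \textit{Let $\ell,m$ be distinct parallel lines, with $A,C,A',C'$ on $\ell$ and $B,D,B',D'$ on $m$. If $AB\parallel A'B'$, $BC\parallel B'C'$ and $CD\parallel C'D'$, then $DA\parallel D'A'$.}
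\item[(F)] (Fano) \textit{The diagonals of every parallelogram are parallel.}
\end{enumerate}

In any affine plane, (D) implies (P) and (P$^*$), while (F) implies (P), and (P) implies (S). For finite planes, the study of the converses was begun by Gleason \cite{Gleason} in 1956, and continued by L\"uneburg \cite{LueneburgPappus,LueneburgReid} and by Kegel and L\"uneburg \cite{KegelLueneburg}. Their work gives the following theorem (see also \cite[\S3.4]{Dembowski}).

\begin{theorem}[Gleason, L\"uneburg, Kegel]\label{classical}
Let $\Pi$ be a finite projective plane, and fix one of the conditions {\rm(F), (P), (P$^*$), (S)}. If this condition holds in every affine plane obtained by deleting a line of $\Pi$, then $\Pi$ is Desarguesian.
\end{theorem}

Gleason's method is to find one nontrivial elation for each flag, and then to use the elations with other axes to move the centres along a given axis. If the condition is assumed for just one line at infinity, the second step is unavailable. What remains is one nontrivial translation in each direction, and no visible collineation that moves a direction. We show that the translation group is nevertheless transitive.

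\begin{theorem}\label{main}
For a finite affine plane $\plane$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\plane$ satisfies {\rm(D)}, that is, $\plane$ is a translation plane;
\item $\plane$ satisfies {\rm(P)};
\item $\plane$ satisfies {\rm(P$^*$)};
\item $\plane$ satisfies {\rm(S)} and has prime power order.
\end{enumerate}
\end{theorem}

A special case is an affine form of Gleason's theorem on Fano planes.

\begin{corollary}\label{fano}
A finite affine plane satisfies {\rm(F)} if and only if it is a translation plane of even order.
\end{corollary}

We do not settle the question for infinite planes. There, Banakh \cite{Banakh} has recently shown that a projective plane is Fano or Moufang if both of the additive loops that he attaches to a ternary ring are always commutative, and he records that it is still unknown whether Fano projective planes are Moufang. We obtain a dichotomy of the same kind from (P) and a single translation.

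\begin{theorem}\label{infinite}
Let $\plane$ be an affine plane, finite or infinite, that satisfies {\rm(P)} and has a nontrivial translation. Then $\plane$ satisfies {\rm(D)} or {\rm(F)}.
\end{theorem}

Our approach is the one that Bamberg and Penttila \cite{BambergPenttila}, building on Buekenhout \cite{Buekenhout}, used to remove Desargues' theorem from the axioms of the hyperbolic plane. Points act on an oval as half-turns, Pascal's theorem says that three collinear half-turns compose to an involution, the products of two half-turns on a line form an abelian group of axial maps, and automorphisms of the plane are recovered from the resulting permutation group. In Section \ref{section:halfturns} we carry this over to a degenerate oval, a pair of parallel lines, for which Pascal's theorem along the line at infinity is exactly (P). Section \ref{section:projectivities} produces a translation in each direction. Its method is that of Gleason and L\"uneburg, and we include the proofs for completeness. The new step is in Sections \ref{section:full} and \ref{section:proof}, where we show that an intransitive translation group could always be enlarged. Theorem \ref{infinite} is proved in Section \ref{section:infinite}.

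\subsection*{Notation and standard facts}

Lines are sets of points, and a line is parallel to itself. A \textbf{direction} is a parallel class, or equivalently, a point at infinity. A line of direction $a$ is an \textbf{$a$-line}, and $Xa$ is the $a$-line through the point $X$. Maps are written as exponents and composed from left to right. A permutation group is \textbf{semiregular} if only its identity fixes a point, and \textbf{regular} if it is also transitive. The centraliser of a transitive group in the symmetric group is semiregular. Hence a transitive abelian group is regular and is its own centraliser.

A \textbf{translation} of an affine plane $\plane$ is a permutation $\tau$ of the points, either trivial or without fixed points, such that $X^\tau Y^\tau\parallel XY$ for all distinct $X,Y$. We use the following facts (see \cite[Chapter II]{Artin} and \cite[\S3.1]{Dembowski}). The translations are collineations, and they form a semiregular group $T$. If $\tau\ne1$, then the lines fixed by $\tau$ are the lines $XX^\tau$, and they form a parallel class, the direction of $\tau$. The identity and the translations of direction $d$ form a subgroup $T_d$, which is the stabiliser in $T$ of each $d$-line. If $T_d\ne 1$ for two directions $d$, then $T$ is abelian. Finally, (D) holds if and only if $T$ is transitive, and if $\plane$ is then finite, $T$ is an elementary abelian $p$-group.

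If $\ell$ and $m$ are $d$-lines and $a\ne d$ is a direction, then the \textbf{projection} $[\ell,a,m]$ is the bijection $X\mapsto Xa\cap m$ from $\ell$ to $m$. We only use projections between parallel lines. Note that $[k,a,\ell][\ell,a,m]=[k,a,m]$ and $[\ell,a,\ell]=1$. For non-collinear points $X,O,P$, let $\fourth XOP$ be the vertex opposite to $O$ in the parallelogram with sides $OX$ and $OP$. (In a translation plane this is $X-O+P$.) Thus, if $\ell=OX$, if $m$ is the parallel to $\ell$ through $P$, and if $b$ is the direction of $OP$, then
\[
O^{[\ell,b,m]}=P\qquad\text{and}\qquad X^{[\ell,b,m]}=\fourth XOP .
\]

\section{Half-turns on a degenerate oval}\label{section:halfturns}

In this section, $\plane$ is any affine plane.

\subsection{Systems of half-turns}

Let $Y$ and $Z$ be disjoint nonempty sets. A \textbf{system of half-turns} on $(Y,Z)$ is a set $H$ of involutions of $Y\cup Z$, each interchanging $Y$ and $Z$, such that for all $y\in Y$ and $z\in Z$ exactly one element of $H$ maps $y$ to $z$. An \textbf{axial permutation} is the restriction to $Y$ of a product of two elements of $H$. We call $H$ \textbf{closed} if every product of three elements of $H$ agrees on $Y$ with an element of $H$, and \textbf{Pascalian} if every product of three elements of $H$ is an involution.

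The next lemma is the counterpart of the results on axial maps in \cite[\S3]{BambergPenttila}. In the language of nets, it is the classical link between groups and the conditions of Reidemeister and Thomsen (see \cite{Pickert}).

\begin{lemma}\label{system}
Let $H$ be a system of half-turns on $(Y,Z)$.
\begin{enumerate}[{\rm(i)}]
\item If $H$ is closed, then the axial permutations form a regular group on $Y$. For any fixed $h_0\in H$, each of them is the restriction of $hh_0$ for some $h\in H$.
\item If $H$ is Pascalian, then $H$ is closed and this group is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in Y$. As $h$ runs through $H$, the element $y^{hh_0}$ runs through $Y$.

Suppose $H$ is closed. A product of four half-turns agrees on $Y$ with a product of two, and $(h_1h_2)^{-1}=h_2h_1$, so the axial permutations form a group. If $h_1h_2$ fixes $y$, then $y^{h_1}=y^{h_2}$ and so $h_1=h_2$. The group is therefore semiregular, and (i) follows from our first observation.

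Suppose $H$ is Pascalian, so that $h_1h_2h_3=h_3h_2h_1$ for all $h_1,h_2,h_3\in H$. Then
\[
(h_1h_2)(h_3h_4)=h_3h_2h_1h_4=(h_3h_4)(h_1h_2).
\]
So the axial permutations generate a transitive abelian group, which is regular. Given $h_1,h_2,h_3$, let $h_4$ be the half-turn that agrees with $h_1h_2h_3$ at $y$. Then $h_1h_2h_3h_4$ fixes $y$, and hence all of $Y$. Thus $H$ is closed.
\end{proof}

\subsection{Two parallel lines}

Let $\ell$ and $m$ be distinct $d$-lines. For a direction $a\ne d$, the \textbf{half-turn about $a$} is the permutation $h_a$ of $\ell\cup m$ that sends $X$ to the other point of $\ell\cup m$ on $Xa$. These permutations form a system of half-turns $H(\ell,m)$ on $(\ell,m)$. Its set of axial permutations is
\[
\Ax(\ell,m):=\{[\ell,a,m][m,b,\ell]: a,b\ne d\}.
\]

\begin{lemma}\label{dictionary}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item {\rm(P)} holds if and only if every $H(\ell,m)$ is Pascalian.
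\item {\rm(S)} holds if and only if every $H(\ell,m)$ is closed.
\item {\rm(F)} implies {\rm(P)}, and {\rm(P)} implies {\rm(S)}.
\end{enumerate}
In particular, $\Ax(\ell,m)$ is a regular group under {\rm(S)}, and a regular abelian group under {\rm(P)}.
\end{lemma}

\begin{proof}
The hexagons in the hypothesis of (P) are those obtained from a point $A$ and three directions $a,b,c\ne d$ by putting
\[
B=A^{h_a},\quad C=B^{h_b},\quad D=C^{h_c},\quad E=D^{h_a},\quad F=E^{h_b}.
\]
The conclusion $CD\parallel FA$ says that $F^{h_c}=A$, that is, $(h_ah_bh_c)^2$ fixes $A$. As $\ell$ and $m$ may be interchanged, we have (i). In the same way, (S) says that if $h_ah_bh_c$ agrees with a half-turn at one point $A$ of $\ell$, then it does so at every point $A'$ of $\ell$. Since some half-turn agrees with $h_ah_bh_c$ at $A$, we have (ii).

Assume (F), let $a\ne b$, and let $X\in\ell\cup m$. The points $X$, $X^{h_a}$, $X^{h_ah_b}$, $X^{h_ah_bh_a}$ are the vertices of a parallelogram with sides of directions $a$ and $d$. The diagonal joining $X^{h_a}$ to $X^{h_ah_b}$ has direction $b$. So the other diagonal has direction $b$ too, and $(h_ah_b)^2$ fixes $X$. Hence the half-turns commute and $H(\ell,m)$ is Pascalian. The remaining assertions follow from Lemma \ref{system}.
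\end{proof}

\subsection{Two pencils of parallel lines}

The dual degenerate oval yields a second family of groups.

\begin{lemma}\label{dual}
Suppose {\rm(P$^*$)} holds. Let $b,c,d$ be distinct directions and let $\ell$ be a $d$-line. Then
\[
\Ax^*(\ell;b,c):=\{[\ell,b,m][m,c,\ell]: m\text{ is a $d$-line}\}
\]
is a regular abelian group of permutations of $\ell$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $b$-lines and $Z$ the set of $c$-lines. For a $d$-line $m$, let $h_m$ interchange $Xb$ and $Xc$ for every $X\in m$. These permutations form a system of half-turns on $(Y,Z)$.

Let $m_1,m_2,m_3$ be $d$-lines, with half-turns $h_1,h_2,h_3$, and let $y\in Y$. Put
\begin{align*}
A&:=y\cap m_3, & B&:=y\cap m_1, & C&:=Bc\cap m_2,\\
D&:=Cb\cap m_3, & E&:=Dc\cap m_1, & F&:=Eb\cap Ac.
\end{align*}
Then $y^{h_1h_2h_3}=Dc$. By (P$^*$), the point $F$ lies on $m_2$, and so $y^{h_3h_2h_1}=Ec=Dc$. The same argument applies to $Z$, so the system is Pascalian. When $\ell$ is identified with $Y$ by $X\mapsto Xb$, the permutation $[\ell,b,m][m,c,\ell]$ becomes the restriction of $h_mh_\ell$. Now apply Lemma \ref{system}.
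\end{proof}

\section{Projectivities and translations}\label{section:projectivities}

\subsection{Recovering translations}

For a line $\ell$ of an affine plane, let $\Gamma(\ell)$ be the group of all permutations of $\ell$ of the form
\[
[\ell_0,a_1,\ell_1][\ell_1,a_2,\ell_2]\cdots[\ell_{s-1},a_s,\ell_s],
\]
where $\ell_0=\ell_s=\ell$ and every $\ell_i$ is parallel to $\ell$. This group is transitive on $\ell$.

\begin{lemma}\label{generators}
Let $\ell$ be a $d$-line and fix a direction $b\ne d$. Then $\Gamma(\ell)$ is generated by the permutations
\[
x(m,c):=[\ell,c,m][m,b,\ell],
\]
where $m$ is a $d$-line and $c\ne d$. Moreover, $x(m,c)=1$ if $m=\ell$ or $c=b$.
\end{lemma}

\begin{proof}
Insert the trivial product $[\ell_i,b,\ell][\ell,b,\ell_i]$ between consecutive factors of an element of $\Gamma(\ell)$, and use the identity
\begin{equation}\label{quotient}
[\ell,b,m][m,c,m'][m',b,\ell]=x(m,c)^{-1}x(m',c).
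\end{equation}
The last assertion is clear.
\end{proof}

\begin{lemma}\label{centraliser}
Let $\ell$ be a $d$-line. The elements of $T_d$ commute with all projections between $d$-lines, and their restrictions to $\ell$ are exactly the permutations of $\ell$ that centralise $\Gamma(\ell)$.
\end{lemma}

\begin{proof}
An element of $T_d$ fixes every $d$-line and preserves directions, so it commutes with the projections between $d$-lines. Conversely, let $\zeta$ centralise $\Gamma(\ell)$. Define $\tau$ on each $d$-line $m$ to be $\pi^{-1}\zeta\pi$, where $\pi\colon\ell\to m$ is a product of projections. Two choices of $\pi$ differ by an element of $\Gamma(\ell)$, so $\tau$ is a well-defined permutation of the points, and it commutes with all projections between $d$-lines. If $X$ and $Y$ lie on distinct $d$-lines $m$ and $m'$, and $XY$ has direction $c$, then $[m,c,m']$ maps $X$ to $Y$, and hence $X^\tau$ to $Y^\tau$. So $X^\tau Y^\tau\parallel XY$, and this also holds when $XY$ is a $d$-line. As $\Gamma(\ell)$ is transitive, $\zeta$ is trivial or has no fixed point, and the same is then true of $\tau$. Thus $\tau\in T_d$.
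\end{proof}

\begin{lemma}\label{restriction}
Let $\ell$ be a $d$-line and let $\sigma\in T\setminus T_d$. Then the restriction of $\sigma$ to $\ell$ is a projection, and the restriction to $\ell$ of every $\tau\in T_d$ lies in $\Ax(\ell,\ell^\sigma)$.
\end{lemma}

\begin{proof}
Let $m:=\ell^\sigma$, and let $b$ and $c$ be the directions of $\sigma$ and $\tau\sigma$. These translations restrict to $[\ell,b,m]$ and $[\ell,c,m]$. So $\tau=(\tau\sigma)\sigma^{-1}$ restricts to $[\ell,c,m][m,b,\ell]$.
\end{proof}

\subsection{Finite planes and a theorem of O.~H.~Kegel}

From here to the end of Section \ref{section:full}, we work under the following hypothesis.

\begin{enumerate}
\item[(H)] \textit{The plane $\plane$ has finite order $n$. Either it satisfies {\rm(P$^*$)}, or it satisfies {\rm(S)} and all of the groups $\Ax(\ell,m)$ are nilpotent.}
\end{enumerate}

\begin{theorem}[Kegel \cite{Kegel}]\label{kegel}
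If a finite group $G$ has nilpotent subgroups $A$, $B$, $C$ such that $G=AB=AC=BC$, then $G$ is nilpotent.
\end{theorem}

\begin{lemma}\label{triple}
Let $A$, $B$, $C$ be nilpotent subgroups of a finite group. Suppose that, for some index set $I$,
\[
A=\{\alpha_i:i\in I\},\qquad B=\{\beta_i:i\in I\},\qquad C=\{\alpha_i\beta_i:i\in I\}.
\]
Then $AB$ is a nilpotent group.
\end{lemma}

\begin{proof}
Given $i,j\in I$, there is $k\in I$ with $\alpha_i\beta_i\alpha_j\beta_j=\alpha_k\beta_k$. Then $\beta_i\alpha_j=\alpha_i^{-1}\alpha_k\beta_k\beta_j^{-1}\in AB$. So $BA\subseteq AB$, and $G:=AB$ is a group containing $C$. Since $B\subseteq AC$ and $A\subseteq CB$, we have $G=AC=CB=BC$, and Theorem \ref{kegel} applies.
\end{proof}

\begin{theorem}\label{nilpotent}
For every line $\ell$, the group $\Gamma(\ell)$ is nilpotent.
\end{theorem}

\begin{proof}
We first show that $\Gamma(\ell)$ is generated by a family of nilpotent subgroups, the product of any two of which is a nilpotent group. We use the notation of Lemma \ref{generators}.

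Suppose (S) holds with nilpotent axial groups. For $m\ne\ell$, the elements $x(m,c)$ run through $\Ax(\ell,m)$ as $c$ varies, by Lemma \ref{system}(i). So these groups generate $\Gamma(\ell)$. If $\ell,m,m'$ are distinct, then \eqref{quotient} gives
\[
x(m,c)^{-1}x(m',c)=[\ell,b,m]\,\bigl([m,c,m'][m',b,m]\bigr)\,[\ell,b,m]^{-1}.
\]
As $c$ varies, this runs through a group isomorphic to $\Ax(m,m')$. By Lemma \ref{triple}, the product $\Ax(\ell,m)\Ax(\ell,m')$ is a nilpotent group.

Suppose (P$^*$) holds. For $c\ne b$, the elements $x(m,c)$ run through the abelian group $\Ax^*(\ell;c,b)$ as $m$ varies, so these groups generate $\Gamma(\ell)$. If $b,c,c'$ are distinct, then
\[
x(m,c)\,x(m,c')^{-1}=[\ell,c,m][m,c',\ell]
\]
runs through the abelian group $\Ax^*(\ell;c,c')$, and Lemma \ref{triple} applies again.

Let $R$ and $R'$ be members of our family, with Sylow $p$-subgroups $R_p$ and $R'_p$. The nilpotent group $RR'$ is the direct product of its Sylow subgroups. Projecting onto the factors, we see that $R_pR'_p$ is a group, and that $R_p$ centralises $R'_q$ for primes $q\ne p$. So for a fixed prime $p$, the groups $R_p$ permute pairwise, and their product $\Gamma_p$ is a $p$-group. The groups $\Gamma_p$ generate $\Gamma(\ell)$, and those belonging to different primes centralise each other. Hence $\Gamma(\ell)$ is nilpotent.
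\end{proof}

\begin{corollary}\label{centre}
We have $T_d\ne1$ for every direction $d$, and $T$ is abelian. The restriction of any translation to any line is a product of projections, and if $\ell$ is a $d$-line, then $T_d$ restricts to the centre of $\Gamma(\ell)$.
\end{corollary}

\begin{proof}
A nontrivial nilpotent group has a nontrivial centre, so $T_d\ne1$ for every $d$ by Lemma \ref{centraliser}. It follows that $T$ is abelian and that $T\setminus T_d$ is nonempty. The rest follows from Lemmas \ref{centraliser} and \ref{restriction}.
\end{proof}

\section{Full directions and special pairs}\label{section:full}

We continue to assume (H). Call a direction $d$ \textbf{full} if $T$ is transitive on the $d$-lines. Every full direction $d$ has the same value of $|T_d|$, namely
\[
r:=|T|/n.
\]

\begin{lemma}\label{fullexist}
There are at least two full directions.
\end{lemma}

\begin{proof}
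The number of orbits of $T$ on the $d$-lines is $N_d:=n|T_d|/|T|$. Each nontrivial translation lies in exactly one of the $n+1$ groups $T_d$. So $\sum_d|T_d|=|T|+n$, and $|T|>n$ by Corollary \ref{centre}. Therefore
\[
\sum_d (N_d-1)=\frac{n^2}{|T|}-1<n-1,
\]
and at most $n-2$ of the $n+1$ directions have $N_d>1$.
\end{proof}

\begin{lemma}\label{slide}
Let $X,O,P$ be non-collinear points such that the direction $e$ of $OX$ is full. Then for every $\tau\in T_e$,
\[
\fourth XO{P^\tau}=\fourth XOP^\tau .
\]
\end{lemma}

\begin{proof}
We may assume $\tau\ne1$. Let $k:=Oe$ and $m:=Pe$, and let $b$ and $c$ be the directions of $OP$ and $OP^\tau$. Then $b,c,e$ are distinct. The permutation $\alpha:=[k,c,m][m,b,k]$ of $k$ maps $O$ to $O^\tau$, because $O^\tau P^\tau$ has direction $b$.

We claim that $\alpha$ and the restriction of $\tau$ to $k$ lie in a common regular group. If (S) holds, this group is $\Ax(k,m)$: as $e$ is full, $m$ is a translate of $k$, and Lemma \ref{restriction} applies. If (P$^*$) holds, it is $\Ax^*(k;c,b)$: this regular abelian group is its own centraliser, and $\tau$ centralises it by Lemma \ref{centraliser}.

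Hence $\alpha$ agrees with $\tau$ on all of $k$. So on $k$ we have $[k,c,m]=\tau[k,b,m]=[k,b,m]\tau$, and we evaluate this at $X$.
\end{proof}

Fix two distinct full directions $d$ and $e$. Two points of a $d$-line lie in the same $T$-orbit if and only if they lie in the same $T_d$-orbit. Together with Lemma \ref{centraliser}, this gives the following.

\begin{lemma}\label{orbits}
Every $T$-orbit meets every $d$-line in exactly $r$ points. Two points of a $d$-line lie in the same $T$-orbit if and only if their images under a projection do.
\end{lemma}

If $S$ is a translate of $O$ on the line $\ell=Od$, then the stabiliser $\Gamma(\ell)_O$ fixes $S$. We now consider points that are not translates of $O$, but are fixed by $\Gamma(\ell)_O$ up to translation.

\begin{definition}
An ordered pair $(O,S)$ of points on a $d$-line $\ell$ is \textbf{special} if $S\notin O^T$, and $S^\gamma\in S^T$ for every $\gamma\in\Gamma(\ell)_O$.
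\end{definition}

\begin{lemma}\label{special}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $T$ is not transitive on the points, then there is a special pair.
\item If $(O,S)$ is special and $P\notin Od$, then $(P,\fourth SOP)$ is special.
\item If $(O,S)$ is special, $\tau\in T$, and $P,P^\tau\notin Od$, then $\fourth SOP$ and $\fourth SO{P^\tau}$ lie in the same $T$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be a point, and write $\ell:=Od$ and $\Gamma:=\Gamma(\ell)$.

(i) Let $Z$ be the centre of $\Gamma$, and let $K:=\Gamma_OZ$. By Corollary \ref{centre}, $O^K=O^Z=O^T\cap\ell$. This set has size $r$, and $r<n$ because $|T|<n^2$. So $K$ is a proper subgroup of the nilpotent group $\Gamma$, and some $g\in\Gamma\setminus K$ normalises $K$. Put $S:=O^g$. As $K$ contains $\Gamma_O$ but not $g$, we have $S\notin O^K$, and so $S\notin O^T$. For $\gamma\in\Gamma_O$,
\[
S^\gamma=O^{(g\gamma g^{-1})g}\in O^{Kg}=O^{Zg}=S^Z\subseteq S^T.
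\]

(ii) Let $m:=Pd$, and let $b$ be the direction of $OP$. The projection $[\ell,b,m]$ maps $(O,S)$ to $(P,\fourth SOP)$, and it conjugates $\Gamma(\ell)_O$ onto $\Gamma(m)_P$. Now use Lemma \ref{orbits}.

(iii) Let $m$ and $b$ be as in (ii), and let $c$ be the direction of $OP^\tau$. By Corollary \ref{centre}, the permutation
\[
\gamma:=[\ell,b,m]\;\tau\;[m^\tau,c,\ell]
\]
belongs to $\Gamma$. It fixes $O$, so $S^\gamma$ and $S$ lie in the same $T$-orbit. Their images under $[\ell,c,m^\tau]$ are $\fourth SOP^\tau$ and $\fourth SO{P^\tau}$, and Lemma \ref{orbits} completes the proof.
\end{proof}

The next result is the heart of the argument. If it failed, we could project a single point onto a $d$-line in $r+1$ directions and land each time in the same $T$-orbit, where there is room for only $r$ points.

\begin{theorem}\label{key}
Let $(O,S)$ be a special pair, and let $\sigma\in T$ satisfy $S^\sigma\in Oe$. Then
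\[
\fourth SOP^\sigma\in Pe\qquad\text{for every point } P\notin Od.
\]
\end{theorem}

\begin{proof}
If $P\in Oe$, then $\fourth SOP$ lies on $Se$, and $(Se)^\sigma=Oe=Pe$. So suppose $P\notin Oe$. Since $S\notin O^T$, we have $S^\sigma\ne O$. Thus $S^\sigma,O,P$ are non-collinear, and we can define
\[
Y:=\fourth{S^\sigma}OP^{\sigma^{-1}}.
\]
By construction $Y^\sigma\in Pe$, so it suffices to prove that $Y=\fourth SOP$.

As $e$ is full, there is $\rho\in T$ with $P^\rho\in Oe$, and as $T_e\ne1$, we can arrange that $P^\rho\ne O$. Let $U:=T_e\cup\{\rho\}$, a set of $r+1$ translations. For $\tau\in U$, let $c_\tau$ be the direction of $OP^\tau$. The points $P^\tau$ with $\tau\in T_e$ are $r$ distinct points of the line $Pe$, which misses $O$, whereas $c_\rho=e$. So the $r+1$ directions $c_\tau$ are distinct. We claim that
\begin{equation}\label{online}
Y^\tau\in Sc_\tau\qquad\text{for all }\tau\in U.
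\end{equation}
For $\tau\in T_e$, Lemma \ref{slide} gives $Y^{\sigma\tau}=\fourth{S^\sigma}O{P^\tau}\in S^\sigma c_\tau$. For $\tau=\rho$, we have $Y^{\sigma\rho}\in(Pe)^\rho=Oe=S^\sigma c_\rho$. In both cases, \eqref{online} follows on applying $\sigma^{-1}$, because $T$ is abelian.

Let $m:=Pd$, and suppose for a contradiction that $Y\notin m$. Let $\tau\in U$. If $c_\tau=d$, then $P^\tau$ and $Y^\tau$ both lie on $Od=Sd$, by \eqref{online}, and so $Y\in m$. Therefore $c_\tau\ne d$, that is, $P^\tau\notin Od$, and we can define
\[
F_\tau:=\fourth SO{P^\tau}^{\tau^{-1}}.
\]
The point $(F_\tau)^\tau$ is the intersection of $m^\tau$ and $Sc_\tau$, and $Sc_\tau=Y^\tau c_\tau$ by \eqref{online}. Applying $\tau^{-1}$ yields
\[
F_\tau=m\cap Yc_\tau .
\]
Since $Y\notin m$, the points $F_\tau$, for $\tau\in U$, are $r+1$ distinct points of $m$. By Lemma \ref{special}(iii), they all lie in the $T$-orbit of $\fourth SOP$. This contradicts Lemma \ref{orbits}.

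So $Y\in m$. Taking $\tau=1$ in \eqref{online}, we see that $Y$ also lies on the parallel to $OP$ through $S$. Hence $Y=\fourth SOP$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{section:proof}

\begin{theorem}\label{transitive}
An affine plane satisfying {\rm(H)} is a translation plane.
\end{theorem}

\begin{proof}
Suppose $T$ is not transitive. Take distinct full directions $d$ and $e$ (Lemma \ref{fullexist}) and a special pair $(O,S)$ (Lemma \ref{special}(i)). As $e$ is full, there is $\sigma\in T$ with $S^\sigma\in Oe$. For every point $X$, put
\[
X^\delta:=Xd\cap (Xe)^{\sigma^{-1}}.
\]
The points correspond bijectively to the pairs consisting of a $d$-line and an $e$-line, so $\delta$ is a permutation of the points. It fixes every $d$-line, and $O^\delta=S$.

Let $X$ be a point such that $(X,X^\delta)$ is special, and let $P\notin Xd$. Since $X^{\delta\sigma}\in Xe$, Theorem \ref{key} shows that $\fourth{X^\delta}XP$ lies on $(Pe)^{\sigma^{-1}}$. It also lies on $Pd$, and so
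\begin{equation}\label{delta}
\fourth{X^\delta}XP=P^\delta .
\end{equation}
By Lemma \ref{special}(ii), the pair $(P,P^\delta)$ is special. Using this first with $X=O$, and then with a point $X$ not on $Od$, we find that $(X,X^\delta)$ is special for every point $X$.

In particular, $\delta$ has no fixed point, and \eqref{delta} holds whenever $X$ and $P$ lie on different $d$-lines. So $X^\delta P^\delta\parallel XP$ for such points, and this is also true when $XP$ is a $d$-line. Hence $\delta$ is a translation. But then $S=O^\delta\in O^T$, contrary to the definition of a special pair.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Each of (b), (c), (d) implies (H). For (c) there is nothing to check. Under (b) or (d), condition (S) holds and the groups $\Ax(\ell,m)$ are regular, by Lemma \ref{dictionary}. They are abelian in the first case and of prime power order in the second, and hence nilpotent. So (a) follows from Theorem \ref{transitive}.

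The converse is well known. Under (a), the order is a prime power, and we can identify the points with the abelian group $T$, written additively, so that the $a$-lines are the cosets of $T_a$. Every projection is then the restriction of a translation. It follows that $h_ah_bh_c=h_ch_bh_a$ in every system $H(\ell,m)$, so (P) and (S) hold. In the situation of (P$^*$), the element $A-B+C-D+E-F$ lies in $T_b\cap T_c$ and so is zero. Therefore $C-F=(D-A)+(B-E)\in T_a$, as required. \qed

\subsection*{Proof of Corollary \ref{fano}}

By Lemma \ref{dictionary}(iii) and Theorem \ref{main}, a finite plane satisfying (F) is a translation plane. In a translation plane, the diagonals of the parallelogram with vertices $X$, $X+v$, $X+w$, $X+v+w$ have the directions of $w+v$ and $w-v$. These agree if $2v=0$. Conversely, if they are both equal to $c$, then $2v\in T_c$, and since $c$ is not the direction of $v$, we have $2v=0$. So a finite translation plane satisfies (F) exactly when $T$ is an elementary abelian $2$-group, that is, when its order is even. \qed

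\section{Point-reflections and infinite planes}\label{section:infinite}

We now drop (H). Let $\plane$ be any affine plane that satisfies (P) and has a translation $\tau\ne1$, and let $u$ be the direction of $\tau$. For distinct parallel lines $\ell,m$ and a point $P\in\ell$, the regular abelian group $\Ax(\ell,m)$ defines a \textbf{reflection} of $\ell$ in $P$:
\[
s_{P,m}\colon P^\alpha\mapsto P^{\alpha^{-1}}\qquad(\alpha\in\Ax(\ell,m)).
\]

\begin{lemma}\label{construction}
Let $O\in\ell\setminus\{P\}$, let $Q\in m$, and let $Q':=\fourth POQ$. Then $s_{P,m}$ maps $O$ to the point where $\ell$ meets the parallel to $PQ$ through $Q'$. In particular, $s_{P,m}$ fixes $O$ if and only if the parallelogram $OPQ'Q$ has parallel diagonals.
\end{lemma}

\begin{proof}
Let $b$ and $a$ be the directions of $OQ$ and $QP$. Then $\alpha:=[\ell,b,m][m,a,\ell]$ maps $O$ to $P$. So $s_{P,m}$ maps $O$ to $P^\alpha=Q'a\cap\ell$.
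\end{proof}

\begin{lemma}\label{independent}
Suppose the direction $d$ of $\ell$ is not $u$. Then $s_{P,m}$ does not depend on $m$. It is the identity if $\tau^2=1$, and it fixes only $P$ if $\tau^2\ne1$.
\end{lemma}

\begin{proof}
Let $O\in\ell\setminus\{P\}$. The points $O,P,O^\tau$ are non-collinear, so the direction $a$ of $PO^\tau$ is neither $d$ nor $u$. Let $k:=Oa$. Then $k^\tau=Pa\ne k$. Note that $a$ and $k$ do not depend on $m$.

Let $Q:=m\cap k^\tau$, and let $b$ be the direction of $OQ$, so that $b\ne a,d$. Consider the half-turns $h_b$, $h_d$, $h_u$ of the system $H(k,k^\tau)$. We have $O^{h_d}=P$ and $O^{h_b}=Q$, and $h_u$ agrees with $\tau^{-1}$ on $k^\tau$. As the system is Pascalian,
\[
W:=O^{h_dh_uh_b}=O^{h_bh_uh_d}
\]
is a point of $k^\tau$ that lies on both $P^{\tau^{-1}}b$ and $Q^{\tau^{-1}}d$. Hence $W^\tau=Pb\cap Qd=\fourth POQ$, and this point lies on the $a$-line $k^{\tau^2}$. Since $PQ$ has direction $a$, Lemma \ref{construction} shows that $s_{P,m}$ maps $O$ to $k^{\tau^2}\cap\ell$.

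This point is independent of $m$. It equals $O$ if and only if $\tau^2$ fixes $k$, that is, if and only if $\tau^2\in T_a\cap T_u=1$.
\end{proof}

It remains to pass from the uniqueness of reflections to the existence of translations. This is an affine relative of Moufang's theorem on the uniqueness of harmonic conjugates \cite{Moufang}.

\subsection*{Proof of Theorem \ref{infinite}}

Every parallelogram has a side whose direction is not $u$. So if $\tau^2=1$, then (F) holds by Lemmas \ref{construction} and \ref{independent}.

Suppose $\tau^2\ne1$. Let $\ell$ be a line of direction $d\ne u$, and write $s_P$ for the reflection of $\ell$ in $P$. No group $\Ax(\ell,m)$ contains an involution $\alpha$, since $s_P$ would then fix $P^\alpha\ne P$. So squaring is injective on these abelian groups. Also,
\begin{equation}\label{square}
s_X\,s_{X^\alpha}=\alpha^2\qquad\text{for all }X\in\ell\text{ and }\alpha\in\Ax(\ell,m).
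\end{equation}
Indeed, for $\beta\in\Ax(\ell,m)$, the reflection $s_X$ maps $X^\beta$ to $X^{\beta^{-1}}=(X^\alpha)^{\alpha^{-1}\beta^{-1}}$, and $s_{X^\alpha}$ maps this point to $(X^\alpha)^{\beta\alpha}=(X^\beta)^{\alpha^2}$.

Let $m$ and $m'$ be $d$-lines other than $\ell$, and let $\alpha'\in\Ax(\ell,m')$. For $X\in\ell$, let $\alpha_X$ be the element of $\Ax(\ell,m)$ that agrees with $\alpha'$ at $X$. Applying \eqref{square} to both $m$ and $m'$ gives $\alpha_X^2=(\alpha')^2$. So $\alpha_X$ does not depend on $X$, and $\alpha'\in\Ax(\ell,m)$.

Thus all the groups $\Ax(\ell,m)$ coincide. By Lemma \ref{generators}, $\Gamma(\ell)$ is abelian, and by Lemma \ref{centraliser}, $T_d$ is transitive on $\ell$. This holds for every line whose direction is not $u$. There are at least two such directions, so $T$ is transitive on the points, and (D) holds. \qed

\section{Concluding remarks}

\begin{enumerate}[1., leftmargin=*]
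\item A projective plane with two translation lines is a Moufang plane, and a finite Moufang plane is Desarguesian (see \cite[Chapter VI]{HughesPiper}). So by Theorem \ref{main} and Corollary \ref{fano}, the conditions (F), (P) and (P$^*$) in Theorem \ref{classical} need only be assumed for two lines of $\Pi$. The same is true of (S) when the order is a prime power. One line is not enough, as there are non-Desarguesian translation planes of order $16$.

\item Condition (P$^*$) says that any three parallel classes form the $3$-net of an abelian group. Theorem \ref{main} therefore characterises the finite translation planes as the finite affine planes in which the Latin square given by any three parallel classes is isotopic to the Cayley table of an abelian group. No relation between the groups of different triples has to be assumed.

\item Two questions are left open. The first is whether (P) implies (D) in infinite planes. By Theorem \ref{infinite}, a counterexample would satisfy (F) or have a trivial translation group. The second is whether the restriction on the order can be removed from Theorem \ref{main}(d). By Theorem \ref{transitive}, it would be enough to show that the groups $\Ax(\ell,m)$ of a finite plane satisfying (S) are nilpotent.
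\end{enumerate}

\end{document}
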